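\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\FF}{\mathcal F}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Minimal fully irreducible translation lengths on the complex of free factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how the minimal asymptotic translation length of a fully irreducible element of $\Out(F_n)$ on the complex of free factors depends on the rank. For all $n\geq 3$, it lies between two absolute positive multiples of $1/n^2$.
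\end{abstract}

\section{Introduction}

Let $F=F_n$ be the free group of rank $n\geq 3$. The complex of free factors $\FF_n$ has a vertex for each conjugacy class of nontrivial proper free factors of $F$. Two vertices are adjacent when they have representatives one of which contains the other. We measure distance $d$ in the 1-skeleton.

An element $\phi\in\Out(F_n)$ is \emph{fully irreducible} if no positive power of it fixes a vertex of $\FF_n$. Its asymptotic translation length is
\[
\ell_\FF(\phi)=\lim_{j\to\infty}\frac{d(A,\phi^j(A))}{j},
\]
where $A$ is any vertex. Bestvina and Feighn \cite{BF} proved that $\FF_n$ is hyperbolic, and that $\ell_\FF(\phi)>0$ exactly when $\phi$ is fully irreducible. Set
\[
L_\FF(n)=\inf\{\ell_\FF(\phi) : \phi\in\Out(F_n)\text{ fully irreducible}\}.
\]

For the complex of curves of a closed surface of genus $g$, the corresponding number is positive by Masur and Minsky \cite{MM}, and has order $1/g^2$ by Gadre and Tsai \cite{GT}. For free groups, Taylor \cite[Section 2.4]{Ta} raised the question of a lower bound that depends only on the rank. Handel and Mosher \cite{HM1} proved such a bound on the free splitting complex. They obtained partial results for free factor complexes, and left the rest as questions and conjectures \cite{HM2}. Baik, Kim and Wu \cite{BKW} gave upper bounds for families coming from fibered cones. We find the order of $L_\FF(n)$.

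\begin{theorem}\label{main}
For every $n\geq 3$,
\[
\frac{1}{4\cdot 10^6\,n^2}\;\leq\; L_\FF(n)\;\leq\;\frac{2}{n^2-2n}.
\]
\end{theorem}

No attempt has been made to optimize the constants. The upper bound comes from an automorphism with Wielandt's extremal transition matrix \cite{Wi}, and almost all of the paper concerns the lower bound.

Our plan is taken from Gadre and Tsai. They use a nesting lemma to put a curve on a diagonal extension of an invariant train track. A pigeonhole argument with the cusps and a Perron--Frobenius estimate then show that the curve covers the track after quadratically many iterates. Here the diagonal extension is replaced by a graph that carries the attracting lamination (Lemma~\ref{nesting}), and the cusps are replaced by the points where two leaves separate (Lemma~\ref{fork}). Progress is measured by long leaf segments in a free factor, in the spirit of the projections of \cite{BF}.

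The new difficulty is that the edge lengths of our graph can occupy about $n$ different scales. To obtain a quadratic bound, we may spend only $O(n)$ iterates on each scale, which is far less than the mixing time of the train track. Section~\ref{rays} provides estimates that hold in such short times.

\section{The complex of free factors}

The lower bound will come from the following observation. Suppose that a real function on the vertices of $\FF_n$ increases by $1$ under $\phi$, and changes by at most $C$ across each edge. Then $\ell_\FF(\phi)\geq 1/C$.

We study free factors through graphs. A \emph{marked graph} is a finite connected metric graph $G$ with an identification $\pi_1G=F$. Its universal cover is $\wt G$, and $\vol$ denotes total length. For a nontrivial finitely generated subgroup $A$, the \emph{core} $A|G$ is the quotient by $A$ of its minimal subtree in $\wt G$. It immerses in $G$.

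A \emph{morphism} $K\to G$ is a homotopy equivalence of marked graphs that respects the markings and, after subdivision, maps each edge isometrically onto an edge. Suppose that $F=A_1*\dots*A_k*A'$. Then $\bigsqcup A_i|G\to G$ extends to a morphism: attach further edges, map them to nonconstant edge paths, and pull back the metric.

The next lemma is a local form of Cooper's bounded cancellation \cite{Co}. It refines the usual proof by folds \cite{BFH}, in that only the edges actually crossed contribute to the constant.

\begin{lemma}\label{cancel}
Let $K\to G$ be a morphism. Let $\alpha,\beta\colon[0,L]\to\wt K$ be geodesics that map to the same parametrized geodesic in $\wt G$. Let $v$ be the volume of the union of their projections to $K$. Then $\alpha(x)=\beta(x)$ for $v<x<L-v$.
\end{lemma}

\begin{proof}
Since $F$ acts freely on $\wt G$, it suffices to compare the projections to $K$. Subdivide so that $G$ has no loop edges, edges map to edges, and $\alpha,\beta$ are edge paths. By Stallings \cite{St}, the morphism is a composition of folds followed by an embedding. Each fold identifies two edges $E_1,E_2$ with a common initial vertex to one edge $E$. Their terminal vertices are distinct, since the fold is a homotopy equivalence.

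Suppose that after this fold the two paths agree on an interval $I$. Edges other than $E$ have unique preimages. The preimage of a crossing of $E$ is determined by the neighboring edge of the path at the terminal end of $E$. That edge differs from $E$, because the path is immersed and $E$ is not a loop. So before the fold the paths agree on $I$, except possibly on its first and last edges. An exception requires that the edge be $E$ and that both $E_1$ and $E_2$ be crossed. In that event the fold lowers the volume of the union of the paths by $|E|$. Undoing the folds one at a time, we lose at most $v$ at each end.
\end{proof}

\section{Train tracks}

Fix a fully irreducible $\phi$. By Bestvina and Handel \cite[Theorem 1.7 and its proof]{BH}, it is represented by a \emph{train track map} $f\colon G\to G$, where $G$ has no vertex of valence less than three. Thus $f$ sends vertices to vertices, $f^t(e)$ is immersed for every edge $e$ and every $t\geq0$, and the number $r$ of edges satisfies $n\leq r\leq 3n-3$.

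The map $Df$ sends an oriented edge to the first edge of its image. A \emph{turn} is a pair of oriented edges with the same initial vertex. It is \emph{taken} if some $f^t(e)$ crosses it. Full irreducibility implies that the transition matrix of $f$ is primitive, and that the taken turns connect all the oriented edges at each vertex \cite{BFH,Ka}.

Give $G$ the metric in which $f$ stretches edges uniformly by $\lambda>1$ and the shortest edge has length $1$. Put $\kappa=\lambda^r$. Then
\[
\kappa\geq 2,\qquad 1\leq |e|\leq\kappa\quad\text{for every edge } e.
\]
Indeed, $f^r(e)$ has at least two edges, and every edge occurs in $f^t(e)$ for some $t<r$. Apply these facts to the shortest edge.

\subsection*{The attracting tree}

For $t\in\Z$, let $G_t$ be $G$ with its metric scaled by $\lambda^{-t}$, marked so that $G_0=G$ and each $f\colon G_t\to G_{t+1}$ is a morphism. Distances between images of points are nonincreasing along this sequence. Their limits define the \emph{attracting tree} $T$, an $\mathbb R$-tree with compatible equivariant surjections $\pi_t\colon\wt G_t\to T$.

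A \emph{tile} of type $e$ and level $j$ is the image in $T$ of a lift of $e$ to $\wt G_{-j}$. It is a segment of length $\lambda^j|e|$. A \emph{leaf} is a line in $\wt G$ each of whose finite subpaths projects to a subpath of some $f^t(e)$. Through its endpoints in $\partial F$, a leaf has a realization in the universal cover of any marked graph. The realizations in the $\wt G_t$ map isometrically onto one another and onto a line in $T$, which we also call a leaf. A \emph{leaf segment} is a segment of a leaf. Every tile is a leaf segment, and every leaf is a concatenation of tiles of any given level.

We use four known facts.
\begin{enumerate}
\item[(T1)] Arc stabilizers in $T$ are trivial. For every automorphism $\Phi$ in the class $\phi^j$, there is a homothety $h$ of $T$ of ratio $\lambda^j$ with $hg=\Phi(g)h$ for all $g\in F$ \cite{GJLL}. We call $j$ its \emph{degree}, and consider no other homotheties. They form a group, whose elements of degree zero are those of $F$. They permute the leaves, and add their degree to the level of a tile.
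\item[(T2)] The map $\pi_s$ sends a segment $[x,y]$ into the $\vol(G_s)$-neighborhood of $[\pi_sx,\pi_sy]$ \cite{GJLL}.
\item[(T3)] If a leaf lifts to the core of a finitely generated subgroup, then that subgroup has finite index \cite[Proposition 2.4]{BFH}.
\item[(T4)] A nontrivial proper free factor $A$ acts freely and simplicially on its minimal subtree $T^A\subset T$.
\end{enumerate}
For (T4), the tree $T$ is indecomposable \cite{CH}, so finitely generated subgroups of infinite index act discretely \cite{Re}. An elliptic conjugacy class is $\phi$-periodic. Hence so is the smallest free factor containing it, and this factor must be $F$.

\begin{lemma}\label{transfer}
Let $\sigma$ be a leaf segment in $\wt G_s$, and obtain $\sigma'$ by removing length $\vol(G_s)$ from each end.
\begin{enumerate}
\item[(a)] If $Z$ is a closed subtree of $\wt G_s$ and $\pi_s(\sigma)\subset\pi_s(Z)$, then $\sigma'\subset Z$.
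\item[(b)] If $\sigma$ lies on the axis of an element $\gamma$ that is hyperbolic in $T$, then $\pi_s(\sigma')$ lies on the axis of $\gamma$ in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $x\in\sigma\setminus Z$ separates $Z$ from an endpoint $y$ of $\sigma$. Applying (T2) to $y$ and a point of $Z$ with the same image gives $d(x,y)\leq\vol(G_s)$. This proves (a). For (b), apply (T2) to $[\gamma^{-1}x,\gamma x]$, where $x\in\sigma$. It shows that $\pi_s(\sigma)$ stays within $\vol(G_s)$ of the axis.
\end{proof}

For a proper free factor $A$, let $w(A)$ be the supremum of the lengths of leaf segments in $T^A$. For $1\neq\gamma\in A$, define $w(\gamma)$ in the same way using the axis of $\gamma$. These numbers are positive, because every arc of $T$ is covered by finitely many tiles. The image of the minimal subtree of $A$ in $\wt G_s$ contains $T^A$, so Lemma~\ref{transfer}(a) applies to it. By compactness and (T3), $w(A)$ is therefore finite. By (T1),
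\begin{equation}\label{equivariance}
w(\phi(A))=\lambda\,w(A).
\end{equation}

\begin{lemma}\label{mixing}
\begin{enumerate}
\item[(a)] The turns crossed by the paths $f^i(e)$ with $i\leq 2r$ connect all the oriented edges at each vertex.
\item[(b)] Let $L\geq\lambda^{-s}$. In $\wt G_s$, every leaf segment of length $\lambda^{4r^2}L$ contains a translate of every leaf segment of length $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta_i$ be the set of turns crossed by the paths $f^j(e)$ with $j\leq i$. Then $\Theta_{i+1}=\Theta_1\cup Df(\Theta_i)$. So the equivalence relations generated by the $\Theta_i$ grow strictly until they become constant. There are $2r$ oriented edges, which gives (a).

In the same way, $\Theta_{2r^2}$ contains all taken turns. Every power of the transition matrix with exponent at least $r^2$ is positive \cite{Wi}, so every $f^{3r^2}(e)$ crosses every taken turn. Choose $j$ with $\lambda^{j-1}<L\leq\lambda^j$. A leaf segment of length $L$ lies in the image of two edges of $\wt G_{-j}$ forming a taken turn. A leaf segment of length $2\kappa\lambda^{j+3r^2}\leq\lambda^{4r^2}L$ contains the image of an edge of $\wt G_{-j-3r^2}$. This gives (b).
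\end{proof}

\subsection*{The nesting lemma}

\begin{definition}
A \emph{carrier} consists of a marked graph $K$ with all valences at least three, a distinguished edge $E_K$, and an equivariant map $\pi\colon\wt K\to T$, such that:
\begin{enumerate}
\item $\pi$ maps the realization of each leaf isometrically onto that leaf;
\item $\pi$ is an isometric embedding on each component of the preimage of $Y=K\setminus\mathrm{int}(E_K)$.
\end{enumerate}
\end{definition}

By (T3), a leaf crosses every edge of a carrier. Hence the edges of $\wt K$ map to leaf segments.

\begin{lemma}[Nesting lemma]\label{nesting}
Let $A$ be a proper free factor such that $T^A$ contains a leaf segment of length $L$, and let $1\neq\gamma\in A$. Then either $w(\gamma)\geq\lambda^{-7r^2}L$, or there is a carrier with $|E_K|\geq\lambda^{-7r^2}L$ in which $\gamma$ is represented by a loop in $Y$.
\end{lemma}

\begin{proof}
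Put $V=\lambda^{-5r^2}L$, and choose $s$ with $\vol(G_s)\leq V/(24n)$. By Lemma~\ref{transfer}(a), a leaf segment of length $L/2$ lifts to $A|G_s$. Since $\lambda^{r^2}\geq 8$, Lemma~\ref{mixing}(b) shows that every leaf segment of length $4V$ lifts to $A|G_s$.

Attach loops to $A|G_s$ to obtain a morphism $K_0\to G_s$. Factor it into folds, deleting after each fold the valence one edge that it may create. This gives graphs $K_0,K_1,\dots,G_s$, and the volume drops by at most $2\vol(G_s)$ at each step. The immersion $A|G_s\to G_s$ factors through all of them. Let $K_i$ be the first with volume at most $V$.

Every segment of length $4V$ of a leaf in $\wt G_s$ lifts isometrically to $\wt K_i$, over the image of $A|G_s$. If the centers of two such segments are less than $V$ apart, then the lifts agree between the centers, by Lemma~\ref{cancel}. So the whole leaf lifts isometrically, over the image of $A|G_s$. By (T3) we have $i>0$, and hence $\vol(K_i)\geq V/2$. After erasing vertices of valence two, $K_i$ has an edge $E$ of length at least $V/(6n)$. By (T3) again, the leaves cover $K_i$.

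If the loop of $\gamma$ crosses $E$, then Lemma~\ref{transfer}(b) gives $w(\gamma)\geq V/(12n)\geq\lambda^{-7r^2}L$, since $12n\leq 4^n\leq\lambda^{2r^2}$.

Otherwise, let $B$ be a component of $K_i\setminus\mathrm{int}(E)$. The image of $\wt B$ in $T$ is the union of $T^{\pi_1B}$ and finitely many orbits of segments. By (T4), its quotient by $\pi_1B$ is a finite graph homotopy equivalent to $B$. Replace each $B$ by this quotient and reattach $E$. The leaves still map isometrically to $T$ and cover the new graph, so it has no vertex of valence one. Erase the vertices of valence two, and let $E_K$ be the edge containing $E$. This is the required carrier.
\end{proof}

\section{Periodic rays}\label{rays}

Every constant in this section is a fixed power of $\kappa$, and so corresponds to $O(n)$ iterates of $f$. We cannot afford the cancellation constant $\vol(G)$, which may be about $n$ while $\kappa$ stays bounded. The first lemma lets us use Lemma~\ref{cancel} in its place.

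\begin{lemma}\label{support}
A leaf segment in $\wt G$ of length $L\geq\kappa^{900}$ projects to a subset of $G$ of volume at most $L/8$.
\end{lemma}

\begin{proof}
Consider the directed graph whose vertices are the edges of $G$, with an arrow $e\to e'$ for each crossing of $e'$ by $f(e)$. Fix $e$. Walks of length $t$ from $e$ correspond to the edges of the path $f^t(e)$, so there are at most $\kappa\lambda^t$ of them.

An \emph{excursion} from a vertex is the part of a walk between two consecutive visits to it. Call a walk \emph{rigid} if, for each vertex, all its excursions are equal. If $f^t(e)$ crosses $e'$ exactly once, then the corresponding walk is rigid. Otherwise, exchanging two consecutive unequal excursions would give a second walk to $e'$.

Suppose that a rigid walk visits $v$ at least three times, with excursion $c$. Then $c$ is a simple cycle, since a vertex repeated in $c$ would have one excursion through $v$ and one avoiding $v$. The excursions from any vertex of $c$ go once around $c$, so all visits to $c$ occur in a single run around it. Distinct cycles of this kind are disjoint, and the remaining vertices are visited at most twice. Basing each cycle at the start of its run, we can write the walk canonically as
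\[
u_0\,c_1^{m_1}u_1\cdots c_d^{m_d}\,u_d,\qquad m_i\geq2,\quad \sum|c_i|\leq r,\quad \sum|u_i|\leq 2r,
\]
where $m_i$ counts full turns. Changing the $m_i$ to other values that are at least $2$ gives a rigid walk with the same $u_i$ and $c_i$.

Taking $m_i\in\{2,3\}$ for $i<d$ and $m_d=2$ gives $2^{d-1}$ walks of length at most $5r$, none a prefix of another. Thus $2^d\leq\kappa^7$. In a rigid walk of length at most $128r$, replace each $m_i$ by $2+\lfloor(m_i-2)/128\rfloor$. The result has length at most $5r$, and it arises from at most $128^d\leq\kappa^{49}$ walks. Hence there are at most $(5r+1)\kappa^{55}\leq r\kappa^{58}$ rigid walks from $e$ of length at most $128r$.

So for some $t$ with $127r<t\leq128r$, the edges crossed exactly once by $f^t(e)$ have total length at most $\kappa^{59}\leq|f^t(e)|/3$. The image of $f^t(e)$ then has volume at most $\frac23|f^t(e)|$. This inequality persists as $t$ increases, so it holds at $t=128r$ for every $e$. Applying it seven times, the image of $f^{896r}(e)$ has volume at most $|f^{896r}(e)|/16$. Our leaf segment is covered by such paths of total length at most $L+2\kappa^{897}\leq2L$.
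\end{proof}

The next two statements are effective analogues of Moss\'e's theorems on substitutions \cite{Mo}.

\begin{lemma}\label{recognize}
\begin{enumerate}
\item[(a)] If two leaves share a segment of length at least $\kappa^{900}\lambda^j$ in $T$, then their realizations in $\wt G_{-j}$ share an edge that maps into this segment.
\item[(b)] If $g\in F$ translates a segment of length $L$ of a leaf along that leaf by $\tau\neq0$, then $L<\kappa^{901}|\tau|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use a homothety to assume $j=0$. Let $\alpha,\beta$ be the two realizations in $\wt G$ of the common segment, and let $L$ be their length. By Lemma~\ref{transfer}(a), their images in $\wt G_s$ agree outside end pieces that are arbitrarily short when $s$ is large. By Lemma~\ref{support}, their projections to $G$ cover volume at most $L/4$. Lemma~\ref{cancel} shows that $\alpha$ and $\beta$ agree on their middle thirds, which contain an edge.

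For (b), call the leaf $l$ and choose $j$ with $\lambda^{j-1}\leq|\tau|<\lambda^j$. If $L\geq\kappa^{901}|\tau|$, then (a) applies to $l$ and $gl$. So $g$ moves a point of $\wt G_{-j}$ by $|\tau|$. This is impossible, because every edge of $G_{-j}$ is longer than $|\tau|$.
\end{proof}

A \emph{periodic ray} is a geodesic ray in $T$ that is mapped onto itself by a homothety of degree between $1$ and $4r$. A short initial segment of it lies in a tile. Applying the homothety, all its segments are leaf segments.

\begin{lemma}\label{parallel}
Suppose that two periodic rays share, with the same orientation, a segment of length $L>0$ that begins within $\kappa^{-911}L$ of each origin. Then the rays coincide.
\end{lemma}

\begin{proof}
Identify the segment with $[0,L]$, and let $\eta,\eta'$ be the distances from the two origins to $0$. The homotheties act by
\[
h(x)=\mu x+(\mu-1)\eta,\qquad h'(x)=\mu'x+(\mu'-1)\eta'
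\]
whenever the right sides are at most $L$. Here $1<\mu,\mu'\leq\kappa^4$. Since $h'h(0)\leq L/4$, the element $g=hh'(h'h)^{-1}$ of $F$ translates $[L/4,L/2]$ by
\[
\tau=(\mu-1)(\mu'-1)(\eta'-\eta),\qquad |\tau|\leq\kappa^{-903}L.
\]
Lemma~\ref{recognize}(b) forces $\tau=0$, so $g=1$ by (T1). Thus $h$ and $h'$ commute and have the same fixed point. Positive powers of $h$ and $h'$ of the same degree agree on a short initial segment of the rays, so they are equal. Hence the rays are equal.
\end{proof}

In particular, there is at most one periodic ray in each direction at a point of $T$. Put
\[
Q=\kappa^{3000}.
\]
The next lemma replaces the count of cusps in \cite{GT}. Its first step adapts the Euclidean algorithm for finite sets of words; compare the bound on asymptotic orbits of substitutions in \cite{BDH}.

\begin{lemma}\label{fork}
Suppose that two leaves share a segment of length $L$ ending at a point $b\in T$, where they separate. Then on each of the two leaves, both segments of length $L/Q$ that start at $b$ are initial segments of periodic rays.
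\end{lemma}

\begin{proof}
Put $\theta=\kappa^{-2}$. For each oriented edge $e$, the edge $Df^{2r}(e)$ is $Df$-periodic with period at most $2r$. So every oriented tile of level $0$ begins with the initial segment of length $\theta$ of a periodic ray. A \emph{collar} is an oriented segment of length $2\theta$ of a leaf, centered at the image of a vertex of its realization in $\wt G$. Both halves of a collar follow periodic rays from the center.

\medskip
\noindent\emph{Step 1.} Consider two oriented leaves that share an edge of $\wt G$ and afterwards separate in $T$, at a point $b$. The \emph{state} of either leaf is the $F$-orbit of the pair formed by its last $\theta$ units before $b$ and its outgoing direction at $b$. A \emph{collar state} is the orbit of the corresponding pair at the center of a collar. We show that at most $4r$ states are not collar states.

A \emph{block} is an oriented leaf segment of length greater than $\theta$. Its \emph{head} and \emph{tail} are its initial and terminal segments of length $\theta$. Let $\mathcal D$ be the finite set of orbits of collars and of oriented tiles of level $0$. Every oriented leaf is a chain of blocks from $\mathcal D$, the tail of each being the head of the next. Let $\mathcal V$ be the finite set of orbits of these heads and tails. For $v\in\mathcal V$, fix a representative, and let $n_v$ be the number of collars with that head. By Lemma~\ref{parallel}, these collars leave $v$ in distinct directions.

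Suppose that one block $\beta$ from $\mathcal D$ is a proper initial segment of another, $\beta'$. Replace $\beta'$ in $\mathcal D$ by its terminal segment that has the tail of $\beta$ as its head. This refines the chains and does not increase $|\mathcal D|$. All heads and tails remain in $\mathcal V$, and each direction in which a block left a head is still used by some block. By Lemma~\ref{recognize}(b), each original block contains only finitely many segments from $\mathcal V$. So after finitely many replacements, no block is a proper initial segment of another.

Now let $N_v$ be the number of blocks with head $v$. Then $N_v\geq n_v$ and $\sum_v(N_v-n_v)\leq2r$. The blocks with head $v$ span a finite tree. Build it from $n_v$ blocks that leave $v$ in the collar directions, adding the others one at a time. Each addition creates at most two new pairs consisting of a branch point and an outgoing direction. Apart from the collar directions, there are therefore at most $4r$ such pairs in all.

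After their common tile, our two leaves use the same blocks until they use different blocks with the same head. They then separate at a branch point of one of these trees. This proves the count.

\medskip
\noindent\emph{Step 2.} Let $l$ be either of two leaves as in Step 1. We find a leaf $l'$ with three properties: it agrees with $l$ for length $\kappa^{-6}$ before $b$; it leaves $b$ in the same direction as $l$; and it follows periodic rays from $b$ for length $\kappa^{-6}$ on both sides.

The two leaves share an edge of $\wt G_t$ for every $t\geq0$. So the image of $l$ under a homothety of degree $t$ has a state, for $t=0,\dots,4r$. Note that $\theta\lambda^{-t}\geq\kappa^{-6}$. If one of these states is a collar state, then a leaf through that collar, scaled back, serves as $l'$.

Otherwise two of the states are equal, say for $t<t'$. Then a homothety $h$ of degree $t'-t$ fixes $b$ and the outgoing direction of $l$. It maps the last $\theta\lambda^{-t'}$ units of $l$ before $b$ onto the last $\theta\lambda^{-t}$ units. Take $l'=h^k(l)$ with $k$ large.

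\medskip
\noindent\emph{Step 3.} To prove the lemma, rescale so that $\kappa^{900}\leq L<\kappa^{901}$. By Lemma~\ref{recognize}(a), Step 2 applies. Since $L/Q<\kappa^{-1824}$, it suffices to show that $l$ and $l'$ agree for length $\kappa^{-1824}$ after $b$.

Suppose that they separate sooner, at $b'\neq b$. They share a segment of length $\kappa^{-6}$, and hence an edge of $\wt G_{906r}$. Step 2, rescaled, gives a periodic ray from $b'$ that runs backward along $l$ for length $\kappa^{-912}$. It shares length at least $\kappa^{-913}$ with the backward periodic ray from $b$. Lemma~\ref{parallel} gives $b=b'$, a contradiction.
\end{proof}

Finally, such separations occur inside every tile of moderate level.

\begin{lemma}\label{spawn}
Let $m=2000r$. Every tile $\sigma$ of level $m$ has a translate $g\sigma$ that shares with it a segment of length at least $1$, ending at a point interior to both where they separate.
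\end{lemma}

\begin{proof}
Let $l$ be a leaf containing $\sigma$, realized in $\wt G$. By Lemma~\ref{support}, the middle segment of $\sigma$ of length $\kappa^{900}$ crosses some edge of $G$ twice in the same direction. Let $g$ take one crossing to the other. Then $l\cap gl$ has length at least $1$ in $T$. By Lemma~\ref{recognize}(b), its length is less than $\kappa^{1801}$. So it lies in the interiors of $\sigma$ and $g\sigma$.
\end{proof}

\section{Lower bound}

\begin{theorem}\label{lower}
For every fully irreducible $\phi\in\Out(F_n)$, every proper free factor $A$, and every $1\neq\gamma\in A$,
\[
w(A)\leq\lambda^{4\cdot10^6n^2}\,w(\gamma).
\]
Consequently, $\ell_\FF(\phi)\geq 1/(4\cdot10^6\,n^2)$.
\end{theorem}

In view of the nesting lemma, the main task is to show that a carrier has no short loops.

\begin{proposition}\label{loops}
In a carrier $K$, every immersed loop in $Y$ crosses an edge of length at least $Q^{-350n}|E_K|$.
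\end{proposition}

\begin{proof}
We use $\pi$ to view each component of the preimage of $Y$ as a subtree of $T$. The first step is to find a long range of scales at which nothing changes. We \emph{mark} the following numbers.
\begin{enumerate}
\item[(i)] The edge lengths of $K$, and their partial sums when listed in increasing order.
\item[(ii)] For each oriented edge of $Y$, take a lift, and let $\wt Y$ be the component containing it. Suppose that a periodic ray $\rho$ starts at the initial vertex of this lift, in its direction. Mark the length of $\rho\cap\wt Y$, and the distance along $\rho$ to the last vertex of $\wt Y$ on it.
\item[(iii)] For each oriented edge $E$ of $Y$, suppose that a periodic ray runs over a lift of $E$, starting at a distance $\eta\leq|E|/Q$ from its origin. Mark $\eta$.
\end{enumerate}
The rays in (ii) and (iii) are unique by Lemma~\ref{parallel}. Since $K$ has fewer than $3n$ edges, at most $24n$ numbers are marked.

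Suppose that some loop violates the proposition. As $14(24n+1)+1\leq350n$, there is a power $a$ of $\lambda$ such that the edges of the loop have length at most $a$, that $|E_K|\geq Q^{14}a$, and that $(a,Q^{14}a)$ contains no marked number. Rescaling the carrier by a homothety, we assume $a=1$.

Let $H\subset Y$ consist of all vertices and all edges of length at most $1$. The other edges are \emph{long}. By (i), long edges have length at least $Q^{14}$, and $\vol(H)\leq1$. Let $\mathcal C$ be the set of components of the preimage of $H$ in $\wt K$ that have nontrivial stabilizer. It is nonempty, because $H$ contains the loop. The stabilizer of $C\in\mathcal C$ is a proper free factor; let $Z_C\subset T$ be its minimal subtree. Then $\pi(C)$ contains $Z_C$ and lies within distance $1$ of it.

\medskip
\noindent\textbf{Case 1: Some $Z_C$ contains a leaf segment of length $Q^4$.}

Call a leaf segment \emph{trapped} if it lies in some $Z_C$. This property is invariant under $F$. We show that all tiles up to a certain level are trapped.

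\begin{claim}\label{unique}
A leaf segment of length greater than $2$ lies in $Z_C$ for at most one $C$.
\end{claim}

Lift the vertices of each $Z_C$ to $\wt G$, equivariantly for its stabilizer. Join the images of adjacent vertices by geodesics in $\wt G_s$. Their lengths converge to the lengths in $T$. So the cores in $G_s$ of the components of $H$ have total volume at most $1+o(1)$ as $s\to\infty$. Extend the union of these cores to a morphism onto $G_s$. Suppose that the leaf segment lies in both $Z_C$ and $Z_{C'}$, with $C\neq C'$. By Lemma~\ref{transfer}(a), all but $o(1)$ of it has two disjoint lifts lying over the cores. For large $s$ this contradicts Lemma~\ref{cancel}, which proves the claim.

\begin{claim}\label{extend}
If a periodic ray starts at a branch point of $Z_C$ and stays in $Z_C$ for length greater than $1$, then it stays in $Z_C$ for length at least $Q^{12}$.
\end{claim}

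The ray is one of those in (ii). Let $\eta>1$ be the length for which it stays in $\pi(C)$, and suppose $\eta\leq Q^{13}$. If the ray leaves $\wt Y$ at that point, then $\eta$ is marked by (ii). Otherwise it enters a long edge of $\wt Y$. If it leaves $\wt Y$ inside that edge, then $\eta$ is again marked by (ii). If it runs over the whole edge, then $\eta$ is marked by (iii). None of these can happen, so $\eta>Q^{13}$. The ray stays in $Z_C$ for length at least $\eta-1$, which proves the claim.

\medskip
Fix an edge $e_0$ of $G$, and let $J$ be the set of levels at which the tiles of type $e_0$ are trapped. A leaf segment of length $\lambda^k$ contains a tile of level $k-2r$, and hence a tile of type $e_0$ and level between $k-3r$ and $k$. So by our hypothesis, some $j\in J$ has $\lambda^j\geq Q^3$.

Apply Lemmas~\ref{spawn} and~\ref{fork} to a tile $\sigma$ of type $e_0$ and level $m$. They give a translate $g\sigma$ and a periodic ray $\rho$, which starts at the point of separation and follows $\sigma\cap g\sigma$ for length at least $1/Q$. Let $p\leq4r$ be the degree of its homothety. The first unit of $\rho$ contains a tile of type $e_0$ and some level $j_0\in[-3r,0]$. Therefore, for every $k\in\Z$, the first $\lambda^{kp}$ units of $\rho$ contain a tile of type $e_0$ and level $j_0+kp$.

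Let $j\in J$ with $\lambda^j\geq Q^3$, and apply a homothety of degree $j-m$. The images of $\sigma$ and $g\sigma$ are trapped, and they share length at least $Q^2$. By Claim~\ref{unique} they lie in the same $Z_C$. So the image of $\rho$ starts at a branch point of $Z_C$, and stays in $Z_C$ for length at least $Q$. By Claim~\ref{extend} it stays for length at least $Q^{12}$. We conclude that
\begin{equation}\label{spread}
j'\in J\quad\text{whenever}\quad j'\equiv j+j_0-m \pmod p\quad\text{and}\quad\lambda^{j'}\leq Q^{11}.
\end{equation}

Let $I\subset\Z/p$ be the set of classes all of whose members $j$ with $\lambda^j\leq Q^{11}$ lie in $J$. It is nonempty by \eqref{spread}. Consider any $k$ with $0\leq k\leq3r$ such that $f^k(e_0)$ crosses $e_0$. Each class in $I$ has a member $j$ with $Q^4\leq\lambda^j\leq Q^5$, and then $j-k\in J$. By \eqref{spread}, the finite set $I$ is invariant under translation by $j_0-m-k$. Comparing with $k=0$, it is invariant under translation by each such $k$.

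These integers $k$ have greatest common divisor $1$. Indeed, in the directed graph of the transition matrix, the length of any simple cycle is a difference of two of them, and the matrix is primitive. Hence $I=\Z/p$. Every edge occurs in some $f^t(e_0)$ with $t<r$, so every tile of level $j$ with $\lambda^j\leq Q^{10}$ is trapped.

Now take $j$ with $\lambda^j=Q$. By Claim~\ref{unique}, each edge of $\wt G_{-j}$ determines a unique $C\in\mathcal C$, and this assignment is equivariant. Two edges that form a turn as in Lemma~\ref{mixing}(a) map into a common tile of level at most $j+2r$. That tile is trapped, so the two edges determine the same $C$. By Lemma~\ref{mixing}(a), all edges determine the same $C$. It is then invariant under $F$, although its stabilizer is a proper free factor. This is a contradiction.

\medskip
\noindent\textbf{Case 2: No $Z_C$ contains a leaf segment of length $Q^4$.}

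Fix $C\in\mathcal C$ with stabilizer $B$, and write $Z=Z_C$. We find a nontrivial element of $B$ that fixes a point of $T$. Let $\mathcal E$ be the set of oriented long edges of $\wt K$ that leave $C$. Call two of them \emph{linked} if the realization of some leaf crosses both.

Any two members of $\mathcal E$ are joined by a chain of linked ones. To see this, form a graph from disjoint copies of the long edges of $K$. Add a connecting arc for each way in which a leaf passes through $H$ from one long edge to the next. These passages have bounded length, so the graph is finite. Leaves lift to it, so by (T3) some component has fundamental group whose image in $F$ has finite index. The universal cover of this component therefore maps onto $\wt K$. Hence any two long edges of $\wt K$ are joined by a chain of long edges, with consecutive ones on a common leaf. Along this chain, the component of $\wt K\setminus C$ can change only by a link. This gives the required chain in $\mathcal E$.

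For $E\in\mathcal E$, the segment $\pi(E)$ starts within distance $1$ of $Z$, and meets $Z$ in length less than $Q^4$. So for $Q^4\leq R\leq Q^{13}$ it has a unique point $E(R)$ at distance $R$ from $Z$. The group $B$ acts freely on the set of these points, by (T4). Let $N(R)$ be the number of orbits. It is nondecreasing in $R$, because $E(R')$ determines $E(R)$ when $R<R'$.

Distinct members of $\mathcal E$ lying over $Y$ give distinct points, and at most two $B$-orbits in $\mathcal E$ lie over $E_K$. Thus $N(R)$ takes at most three values. It follows that $N(R)=N(Q^3R)$ for some $R\in\{Q^4,Q^7,Q^{10}\}$. For this $R$, the point $E(R)$ also determines $E(Q^3R)$.

Let $W$ be the simple graph on the points $E(R)$, with an edge for each linked pair. It is connected. Take $1\neq g\in B$, choose a vertex $x$ that minimizes $d_W(x,gx)$, and concatenate the $g$-translates of a shortest path from $x$ to $gx$. By minimality and freeness, this gives a $g$-invariant path $(x_i)_{i\in\Z}$ with $x_{i-1}\neq x_{i+1}$ for all $i$.

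Let $l_i$ be a leaf realizing the link from $x_i$ to $x_{i+1}$. The segment $[x_i,x_{i+1}]$ of $l_i$ has length at most $2R+Q^4\leq3R$, and its interior is at distance less than $R$ from $Z$. Traveling from $x_i$ toward $Z$, the leaves $l_{i-1}$ and $l_i$ therefore separate at the median $b_i$ of $x_{i-1},x_i,x_{i+1}$. On the other side of $x_i$ they agree for length at least $(Q^3-1)R$, by the choice of $R$.

By Lemma~\ref{fork}, the leaf $l_i$ follows periodic rays for length $Q^2R/2$ in both directions from $b_i$, and likewise from $b_{i+1}$. These two points lie on $[x_i,x_{i+1}]$, so they are at most $3R$ apart. Lemma~\ref{parallel} gives $b_i=b_{i+1}$ for all $i$. This common point is fixed by $g$, contrary to (T4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $T^A$ contain a leaf segment of length $L$, and apply Lemma~\ref{nesting}. In its second alternative, the axis of $\gamma$ in $\wt K$ maps isometrically onto its axis in $T$, and its edges map to leaf segments. By Proposition~\ref{loops}, both alternatives give
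\[
w(\gamma)\geq Q^{-350n}\lambda^{-7r^2}L\geq\lambda^{-4\cdot10^6n^2}L,
\]
since $Q=\lambda^{3000r}$ and $r\leq3n$. This is the first assertion.

If $B\subset A$ are nontrivial proper free factors and $1\neq\gamma\in B$, then $w(\gamma)\leq w(B)\leq w(A)$. So $\log_\lambda w$ changes by at most $4\cdot10^6n^2$ across each edge of $\FF_n$. By \eqref{equivariance}, it increases by $1$ under $\phi$. The bound on $\ell_\FF(\phi)$ follows.
\end{proof}

\section{Upper bound}

The following theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}
For every $n\geq3$, we have $L_\FF(n)\leq 2/(n^2-2n)$.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_n$ be a basis of $F$, and let $\phi$ be the class of the automorphism
\[
\Phi(a_i)=a_{i+1}\quad(i<n),\qquad\Phi(a_n)=a_1a_2.
\]
We check full irreducibility by the homological argument of Gersten and Stallings \cite{GS}. The matrix $M$ of $\Phi$ on $\Z^n$ is nonnegative and primitive. Its characteristic polynomial is $x^n-x-1$, which is irreducible over $\mathbb Q$ by Selmer \cite{Se}. The Perron root $\lambda$ exceeds its other conjugates in absolute value. So a Galois automorphism that fixes $\lambda^k$, with $k\geq1$, also fixes $\lambda$. Thus $\lambda^k$ has degree $n$, and $M^k$ has no nontrivial proper invariant rational subspace. Hence $\phi$ is fully irreducible.

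In the directed graph of $M$, the excursions from $a_2$ have lengths $n-1$ and $n$, and the direct walk from $a_2$ to $a_1$ has length $n-1$. So $a_1$ occurs in $\Phi^k(a_2)$ only if $k-(n-1)$ is a nonnegative integer combination of $n-1$ and $n$.

Take $k=n^2-2n$. Then $k-(n-1)=n(n-1)-n-(n-1)$ is not such a combination. Therefore $\langle a_2\rangle$ and $\langle\Phi^k(a_2)\rangle$ both lie in $\langle a_2,\dots,a_n\rangle$, and their distance is at most $2$. The triangle inequality gives $\ell_\FF(\phi)\leq2/k$.
\end{proof}

The two constants in Theorem~\ref{main} are far apart, and our argument does not address the following.

\begin{question}
Does $n^2L_\FF(n)$ converge as $n\to\infty$?
\end{question}

\end{document}
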